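# A short proof of the Kreuzer–Yokoyama theorem on the well-foundedness of $\omega^\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreuzer and Yokoyama proved that five principles are equivalent over $I\Sigma_1$: approximation of partial functions, bounded monotone enumeration, the relativized Paris–Harrington principle for pairs, totality of the relativized Ackermann–Péter function, and well-foundedness of $\omega^\omega$. We give a self-contained proof by one cycle of five short implications. A count of words replaces the Ketonen–Solovay theorem and the theory of $\alpha$-large sets.

## 1. Introduction

We reprove the main theorem of [KY]. The principles are defined in Section 2.

**Theorem 1 (Kreuzer–Yokoyama).** *Over $I\Sigma_1$, the principles $P\Sigma_1$, $\mathsf{BME}_*$, $\mathsf{PH}^*(2)$, $\mathsf A^*$ and $\mathsf{WF}(\omega^\omega)$ are equivalent.*

### Previous work

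The proof in [KY] follows the cycle
$$\mathsf A^*\Rightarrow\mathsf{PH}^*(2)\Rightarrow\mathsf{WF}(\omega^\omega)\Rightarrow\mathsf{BME}_*\Rightarrow P\Sigma_1\Rightarrow\mathsf A^*.$$
The first implication is the hardest. It compares the Ackermann–Péter function with a relativized fast-growing hierarchy and uses that hierarchy to produce $\alpha$-large sets. It then quotes a theorem of Ketonen and Solovay [KS]: every $k$-colouring of the pairs of an $(\omega^{k+3}+\omega^3+k+4)$-large set has a relatively large homogeneous set.

Pelupessy [P2] streamlined the proof of that theorem and verified it in weak arithmetic. His version uses monotonicity lemmas for fundamental sequences, a bound on the length of controlled descending sequences of ordinals, a pigeonhole lemma for large sets, and an assignment of ordinals to Erdős–Rado trees. Le Houérou and Patey [LP] recently obtained sharper and more general bounds, also within the theory of $\alpha$-largeness. The Ackermannian growth of the unrelativized Paris–Harrington numbers for pairs was also established by Erdős and Mills [EM].

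Two later papers give direct arguments for related equivalences. Pelupessy [P1] proves $\mathsf A^*\Leftrightarrow\mathsf{WF}(\omega^\omega)$ and its analogues for larger ordinals. Omata and Pelupessy [OP] prove that Dickson's lemma is equivalent to a *weak* Paris–Harrington principle, in which only consecutive pairs must share a colour. Neither argument produces the homogeneous sets required by $\mathsf{PH}^*(2)$.

### What is new

Our cycle is
$$\mathsf A^*\Rightarrow\mathsf{PH}^*(2)\Rightarrow P\Sigma_1\Rightarrow\mathsf{BME}_*\Rightarrow\mathsf{WF}(\omega^\omega)\Rightarrow\mathsf A^*.$$
It simplifies the proof in two ways.

1. **The hard implication becomes a count of words (Step 1).** We classify the nodes of the Erdős–Rado tree by the number of colours missing from the path to the node. After rescaling, the increasing enumerations of the resulting sets satisfy the three Ackermann–Péter equations with $\le$ in place of $=$. No ordinals, $\alpha$-large sets or auxiliary hierarchies are needed, and neither is any growth or monotonicity lemma for the Ackermann–Péter function.

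2. **The other three principles are visited in the opposite order.** One-paragraph proofs of $\mathsf{PH}^*(2)\Rightarrow P\Sigma_1$ and $\mathsf{BME}_*\Rightarrow\mathsf{WF}(\omega^\omega)$ (Steps 2 and 4) let us close the cycle with two easy known implications. This removes the ordinal assignment to enumerated trees and the arguments for $\mathsf{BME}_*\Rightarrow P\Sigma_1$ and $P\Sigma_1\Rightarrow\mathsf A^*$.

Several ingredients are borrowed. The tree in Step 1 is due to Erdős and Rado [ER] and is also the starting point in [KS]. Colouring a pair by its first differing coordinate, as in Step 2, is a standard device; compare [KY, OP]. Step 3 is an argument from [KY]. Step 5 is the classical termination proof, as in [P1]. All five steps are proved in full, using only basic facts about $I\Sigma_1$.

## 2. Definitions

We work in $I\Sigma_1$, and formulas may contain parameters. A *function* is total and $\Sigma_1$-definable unless it is called partial. Finite sets and sequences are identified with their codes, and the empty sequence has code $0$. We write $\sigma\sqsubseteq\tau$ if $\sigma$ is an initial segment of $\tau$, and $\sigma i$ for $\sigma$ followed by $i$.

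We use the following standard facts [HPu, Chapter I]:

- $I\Sigma_1$ proves $\Pi_1$-induction and $\Sigma_1$-collection, and that bounded $\Sigma_1$ sets are coded.
- Functions are closed under primitive recursion and terminating search.

In particular, every unbounded $\Delta_1$ set has an increasing enumeration. Every unbounded $\Sigma_1$ set contains the range of a strictly increasing function, and such a range is $\Delta_1$.

Each principle in Theorem 1 asserts that one of the following statements holds for all $k\ge1$. Schemes are read as single formulas by means of a universal $\Sigma_1$ formula.

**The principle $\mathsf A^*$.** For a function $f$, consider the rules
$$A_f(0,n)=f(n),\qquad A_f(m+1,0)=A_f(m,1),\qquad A_f(m+1,n+1)=A_f(m,A_f(m+1,n)).$$
A *computation* is a finite list of equations $A_f(m,n)=v$, each obtained from earlier ones by one of these rules. A value is *defined* if it appears in a computation. This gives the usual $\Sigma_1$ partial function.

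> $\mathsf{Ack}_k$: for every strictly increasing $f$ and every $n$, the value $A_f(k,n)$ is defined.

**The principle $\mathsf{PH}^*(2)$.** A nonempty finite set $H$ is *relatively large* if $|H|>\min H$. It is *homogeneous* for a colouring of pairs if all its pairs have the same colour.

> $\mathsf{PH}_k$: for every unbounded $\Sigma_1$ set $S$ and all $l,q$, there is $N$ such that every $k$-colouring of the pairs of $S\cap[l,N]$ has a relatively large homogeneous set of size at least $q$.

**The principle $P\Sigma_1$** [HPa]. A sequence $(s_0,\dots,s_k)$ *approximates* a partial function $p$ if $p(x)\le s_{i+1}$ whenever $i<k$, $x\le s_i$ and $p(x)$ is defined.

> $\mathsf{Apx}_k$: every $\Sigma_1$ partial function has an approximation $(s_0,\dots,s_k)$.

**The principle $\mathsf{BME}_*$** [CSY]. An *enumeration* is a function giving finite sets of sequences $E[0]\subseteq E[1]\subseteq\cdots$, where $E[0]$ consists of the empty sequence. The *parent* of a sequence that first appears at stage $t>0$ is its longest initial segment in $E[t-1]$.

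The enumeration is *monotone* if, whenever a sequence with parent $\sigma$ first appears at stage $t$,

- no proper extension of $\sigma$ appeared before stage $t$, and
- every sequence that first appears at stage $t$ extends $\sigma$.

The *depth* of an enumerated sequence is the number of parent steps from it to the empty sequence. The chain of parents is the "stage-by-stage sequence" of [KY].

> $\mathsf{Enum}_k$: a monotone enumeration in which all depths are at most $k$ enumerates only finitely many sequences.

**The principle $\mathsf{WF}(\omega^\omega)$.** Cantor normal form identifies $\omega^k$ with $\mathbb N^k$ in the lexicographic order, and every ordinal below $\omega^\omega$ lies below some $\omega^k$.

> $\mathsf{WF}_k$: no function $t\mapsto\alpha_t\in\mathbb N^k$ is strictly decreasing in the lexicographic order.

Theorem 1 follows at once from the next statement, in which $k$ stays fixed around the cycle.

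**Theorem 2.** *$I\Sigma_1$ proves that, for all $k\ge1$,*
$$\mathsf{Ack}_k\Rightarrow\mathsf{PH}_k\Rightarrow\mathsf{Apx}_k\Rightarrow\mathsf{Enum}_k\Rightarrow\mathsf{WF}_k\Rightarrow\mathsf{Ack}_k .$$

## 3. Proof of Theorem 2

### Step 1: $\mathsf{Ack}_k\Rightarrow\mathsf{PH}_k$

Given $S,l,q$, choose an unbounded $\Delta_1$ set $X=\{x_0<x_1<\cdots\}\subseteq S$ with $x_0>\max(l,q)$. Put
$$g(a)=a+1+(k+1)^{ka},\qquad f(n)=g(x_n),\qquad N=A_f(k,1),\qquad Y=X\cap[0,N].$$
A relatively large subset of $Y$ has more than $q$ elements. So it suffices to derive a contradiction from a colouring $c\colon[Y]^2\to\{0,\dots,k-1\}$ that has no relatively large homogeneous set.

**Words.** Assign to each $y\in Y$, in increasing order, a word $w(y)$ in the $k$ colours. Start with the empty word. As long as the current word equals $w(x)$ for some $x<y$, append $c(x,y)$. Let $w(y)$ be the first unused word reached.

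By construction $w$ is injective, every initial segment of an assigned word is assigned, and
$$w(x)\,i\sqsubseteq w(y)\quad\Longrightarrow\quad x<y\ \text{ and }\ c(x,y)=i. \tag{1}$$

Suppose the colour $i$ occurs in $w(y)$. The set $H=\{x\in Y:w(x)\,i\sqsubseteq w(y)\}$ has one element for each occurrence. If $x,x'\in H$ and $w(x)$ is shorter than $w(x')$, then $w(x)\,i\sqsubseteq w(x')$. By (1), $H$ is therefore homogeneous, and $\min H$ corresponds to the first occurrence of $i$. Hence $|H|\le\min H$, and $w(\min H)$ is an initial segment of $w(y)$ that omits $i$. Taking $x=\min H$, we obtain:

> $(\ast)$ Each colour in $w(y)$ occurs at most $x$ times, for some $x<y$ whose word omits more colours than $w(y)$ does.

**Counting.** For $m\le k$, let $d_m(0)<d_m(1)<\cdots$ enumerate the unbounded $\Delta_1$ set
$$D_m=\{y\in Y: w(y)\text{ omits at least }m\text{ colours}\}\cup(X\setminus Y).$$
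Then $d_0(n)=x_n$ and $d_m(0)=x_0$. Also $d_k(1)>N$, because only the empty word omits every colour.

Let $m<k$, and let $a=d_{m+1}(n)$ and $b=d_{m+1}(n+1)$. Consider any $y\in D_m$ with $a<y<b$. Since $y\notin D_{m+1}$, we have $y\in Y$. Each $x$ supplied by $(\ast)$ belongs to $D_{m+1}$ and is less than $b$, so $x\le a$. Thus $w(y)$ has length at most $ka$.

There are at most $(k+1)^{ka}$ such words, as one sees by padding them with blanks. Adding the at most $a+1$ elements up to $a$, we find that $D_m$ has at most $g(a)$ elements below $b$. This says that $b\le d_m(g(a))$, that is,
$$d_{m+1}(n+1)\le d_m\bigl(g(d_{m+1}(n))\bigr). \tag{2}$$

**Comparison.** Put $F(m,n)=g(d_m(n))$. Since $g$ is increasing, $F$ is increasing in $n$. By the initial values above and (2), for $m<k$ we have
$$F(0,n)\le f(n),\qquad F(m+1,0)\le F(m,1),\qquad F(m+1,n+1)\le F(m,F(m+1,n)).$$
Fix a computation of $A_f(k,1)=N$. By $\Delta_1$-induction along it, $F(m,n)\le v$ for each of its lines $A_f(m,n)=v$ with $m\le k$. The first two rules are immediate. For the third, the earlier lines $A_f(m+1,n)=u$ and $A_f(m,u)=v$ give
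$$F(m+1,n+1)\le F(m,F(m+1,n))\le F(m,u)\le v .$$
Hence $N<d_k(1)\le F(k,1)\le N$, a contradiction. ∎

### Step 2: $\mathsf{PH}_k\Rightarrow\mathsf{Apx}_k$

Let $p$ be a partial function with graph $\exists z\,\theta(x,y,z)$, where $\theta$ is $\Delta_0$. For $t\ge2$, let $p_t$ be the finite part of $p$ witnessed by $x,y,z\le t-2$. Define $s^t=(s^t_0,\dots,s^t_k)$ by
$$s^t_0=0,\qquad s^t_{i+1}=\max\bigl(\{0\}\cup\{p_t(x):x\le s^t_i,\ x\in\operatorname{dom}p_t\}\bigr).$$
Then $s^t$ approximates $p_t$, and its entries are at most $t-2$.

Suppose that no $s^t$ approximates $p$. For each $t$, a search then finds $t'>t$ such that $s^t$ does not approximate $p_{t'}$. It follows that $s^u\ne s^t$ for all $u\ge t'$. Iterating $t\mapsto t'$ from $2$ gives an unbounded $\Delta_1$ set $X$ on which $t\mapsto s^t$ is injective.

Colour each pair $\{t,u\}\subseteq X$ by the least $i<k$ with $s^t_{i+1}\ne s^u_{i+1}$. By $\mathsf{PH}_k$ there is a relatively large homogeneous set $H\subseteq X$, say of colour $i$. As $t$ ranges over $H$, the entry $s^t_i$ has a constant value $a\le\min H-2$, while the entries $s^t_{i+1}$ are pairwise distinct. Each of the latter is $0$ or one of the defined values among $p(0),\dots,p(a)$. So $|H|\le a+2\le\min H$, a contradiction. ∎

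### Step 3: $\mathsf{Apx}_k\Rightarrow\mathsf{Enum}_k$

Consider a monotone enumeration with all depths at most $k$. By monotonicity, all children of a sequence $\sigma$ first appear at the same stage. So
$$p(\sigma)=\text{the largest code of a child of }\sigma$$
is a $\Sigma_1$ partial function, defined exactly when $\sigma$ has a child.

Let $(s_0,\dots,s_k)$ approximate $p$. By $\Pi_1$-induction on $i\le k$, every enumerated sequence of depth $i$ has code at most $s_i$. Indeed, the empty sequence has code $0\le s_0$, and a child of $\sigma\le s_i$ has code at most $p(\sigma)\le s_{i+1}$. Thus $\max_i s_i$ bounds all enumerated sequences. ∎

### Step 4: $\mathsf{Enum}_k\Rightarrow\mathsf{WF}_k$

Suppose that $\alpha_0>\alpha_1>\cdots$ in $\mathbb N^k$. Enumerate the empty sequence at stage $0$. At stage $1+tk+i$, where $i<k$, let $\sigma=(\alpha_t(0),\dots,\alpha_t(i-1))$ and enumerate
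$$\sigma j\qquad\text{for all }j\le\alpha_t(i).$$
The sequence $\sigma$ is already present, since it is empty or was listed at the preceding stage. There are two cases.

- If $\sigma\sqsubseteq\alpha_u$ for some $u<t$, then $\alpha_t(i)\le\alpha_u(i)$ because $\alpha_t<\alpha_u$. So the stage adds nothing new.
- Otherwise no proper extension of $\sigma$ has appeared earlier, and the stage adds only children of $\sigma$.

The enumeration is therefore monotone, and the depth of each sequence is its length, which is at most $k$. But it contains the infinitely many distinct sequences $\alpha_t$, contradicting $\mathsf{Enum}_k$. ∎

### Step 5: $\mathsf{WF}_k\Rightarrow\mathsf{Ack}_k$

Fix $f$ and $n$. Write $A_j$ for the partial function $A_f(j,\cdot)$, and use exponents for iteration. The defining rules and $\Sigma_1$-induction along the iterates give
$$A_j^{\,y+1}(1)=v\quad\Longrightarrow\quad A_{j+1}(y)=v. \tag{3}$$

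We rewrite formal terms of the shape
$$A_{k-1}^{e_{k-1}}\cdots A_1^{e_1}A_0^{e_0}(y),$$
starting from $A_{k-1}^{\,n+1}(1)$. Each step replaces the innermost application according to
$$A_0(y)\longmapsto f(y),\qquad A_{j+1}(y)\longmapsto A_j^{\,y+1}(1).$$
A step preserves the shape of the term and decreases $(e_{k-1},\dots,e_0)$ lexicographically. The process is primitive recursive in $f$, so by $\mathsf{WF}_k$ it reaches a numeral.

The statement that a term has a defined value is $\Sigma_1$: it asserts that a finite sequence of intermediate values exists, together with their computations. It holds for the final numeral, and by (3) it passes from each term to the preceding one. By $\Sigma_1$-induction backwards along the run, $A_{k-1}^{\,n+1}(1)$ is defined. By (3), so is $A_f(k,n)$. ∎

This proves Theorem 2, and hence Theorem 1.

## 4. Remarks on the formulation

**Quantifier-free definitions.** In [KY], the function $f$ in $\mathsf A^*$ and the enumeration $E$ in $\mathsf{BME}_*$ are given by "quantifier-free" formulas, a term used there interchangeably with $\Delta_0$. Our proof covers this formulation too. Steps 3 and 5 establish the two principles for all $\Sigma_1$ definitions, and Steps 1 and 4 need them only for $\Delta_0$ graphs.

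To see the latter, let a function $h$ have graph $\exists z\,\theta(n,y,z)$ with $\theta\in\Delta_0$, and put
$$T_h(n)=n+\min\{t:\forall i\le n\ \exists y,z\le t\ \theta(i,y,z)\}.$$
This function is total by collection. It is strictly increasing, dominates $h$, and has a $\Delta_0$ graph.

Step 1 needs only $F(0,n)\le f(n)$, so it works with $T_f$ in place of $f$. In Step 4, delay each stage $n\geq1$ of the enumeration $E$ until time $T_E(n)$. This preserves monotonicity and depths. It also makes the graph $\Delta_0$, because the current time bounds all the witnesses needed.

**Set parameters.** All five steps are unchanged in the presence of set parameters, and the sets and total functions they construct are $\Delta_1$ in those parameters. The same proof therefore gives the version of Theorem 1 over $\mathsf{RCA}_0$ stated in [KY].
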